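\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Symp}{\operatorname{Sp}}
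\newcommand{\Sz}{\operatorname{Sz}}

\begin{document}
\title{Simple non-involutive solutions of the Yang--Baxter equation of square-free cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Yang--Baxter equation, simple solution, indecomposable solution, skew brace, finite simple group

\begin{abstract}
Finite non-degenerate set-theoretic solutions of the Yang--Baxter equation of square-free cardinality are studied, with no involutivity or solvability assumption. The composite square-free cardinalities of simple solutions that are minimal under divisibility are determined: they lie in five explicit families or equal $1463$. In particular, for primes $p<q$, a simple solution of cardinality $pq$ exists if and only if $q$ is $2p-1$, $2p+1$ or $(p^2+1)/2$. The same list characterizes the integers $n$ such that every indecomposable solution of cardinality $n$ is built from affine extensions of prime degree. The proofs combine a study of the permutation skew brace with an analysis of conjugacy classes of square-free size in almost simple groups. It is also shown that every indecomposable involutive solution of cardinality $k$ embeds in a simple solution of cardinality $30k$. Hence simple solutions exist for a positive proportion of the square-free cardinalities, whereas by a theorem of Ced\'o and Okni\'nski involutive ones exist only for the primes.
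\end{abstract}

\section{Introduction}

The Yang--Baxter equation arose in mathematical physics \cite{Baxter,Yang}, and Drinfeld \cite{Drinfeld} asked for its set-theoretic solutions. A group theoretic approach to non-degenerate solutions was set up in \cite{ESS,GIVdB} in the involutive case and in \cite{LYZ,Sol} in general. It is now usually expressed through skew left braces \cite{Bachiller,GV}. Since a list of all finite solutions $(X,r)$ is out of reach, one concentrates on the indecomposable and the simple ones, and asks how far the arithmetic of $|X|$ restricts them.

Two theorems of this kind are our starting point. Etingof, Guralnick and Soloviev \cite{EGS} proved that every indecomposable non-degenerate solution of prime cardinality is affine. Ced\'o and Okni\'nski \cite{CO23} proved that every indecomposable involutive solution of square-free cardinality is a multipermutation solution. So there is no simple involutive solution of composite square-free cardinality, which settles \cite[Question 7.5]{CO21}. Dietzel \cite{Dietzel} used their theorem to describe the indecomposable involutive solutions whose cardinality is a product of three distinct primes.

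For non-involutive solutions the closest results concern quandles. Joyce \cite{Joyce} described the simple quandles in group theoretic terms, there is no connected quandle of order $2p$ for a prime $p>5$ \cite{HSV,McCarron}, and Bonatto \cite{Bonatto} classified the non-simple connected quandles of order $pq$. Arbitrary simple solutions were characterized through their skew braces in \cite{CJKV}. That characterization does not say which cardinalities occur.

Here we take up this question for all non-degenerate solutions of square-free cardinality. Their permutation groups need not be solvable, and the answer reflects the list of finite simple groups. Let $\E$ be the set of the following numbers:
\begin{gather*}
\binom{k}{2}\ \ (k\geq 4),\qquad 2\binom{k}{3}\ \ (k\geq 5),\qquad \frac{p(p^2+1)}{2}\ \ (p\text{ an odd prime}),\\
4^k-1\ \ (k\geq 2),\qquad (4^k+1)(2^k-1)\ \ (k\geq 3\text{ odd}),\qquad 1463=7\cdot 11\cdot 19 .
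\end{gather*}
We call a solution poly-affine if it is obtained from the one-point solution by successive affine extensions of prime degree (Definition~\ref{affine}).

\begin{theorem}\label{main}
For a positive integer $n$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] No composite divisor of $n$ is the cardinality of a simple non-degenerate solution of the Yang--Baxter equation.
\item[(ii)] Every indecomposable non-degenerate solution of cardinality $n$ is poly-affine.
\item[(iii)] $n$ is square-free and is divisible by no element of $\E$.
\end{itemize}
\end{theorem}

Thus the minimal composite square-free cardinalities of simple solutions are
$$6,\ 10,\ 15,\ 21,\ 55,\ 65,\ 91,\ 253,\ 406,\ 561,\ 595,\ 671,\ \dots$$
The isolated number $1463$ comes from the Janko group $J_1$. For two primes the answer is as follows.

\begin{corollary}\label{pq}
Let $p<q$ be primes. There exists a simple non-degenerate solution of cardinality $pq$ if and only if $q\in\{2p-1,\ 2p+1,\ (p^2+1)/2\}$.
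\end{corollary}

Our second result, Theorem~\ref{reduction}, is a reduction theorem for solutions with non-abelian composition factors. It implies that, apart from cardinality $6$, the simple solutions of composite square-free cardinality are of two kinds (Corollary~\ref{twokinds}). For the first kind, the prime divisors of $|X|$ are bounded in terms of the simple groups involved. Our third result shows that there is no such bound for the second kind, so that the theorem of Ced\'o and Okni\'nski fails without involutivity on a set of cardinalities of positive density.

\begin{theorem}\label{thirty}
Every finite indecomposable involutive non-degenerate solution of cardinality $k$ is a subsolution of a simple non-degenerate solution of cardinality $30k$. The same holds with $42$, $110$ or $165$ in place of $30$. In particular, every multiple of one of these four numbers is the cardinality of a simple solution.
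\end{theorem}

We do not determine the whole set of square-free cardinalities of simple solutions. We find its minimal composite elements, a necessary condition, and large families. As in \cite{EGS}, the classification of finite simple groups is used; it enters in Lemmas~\ref{aut} and~\ref{nosimple} and in Theorem~\ref{classes}.

Section 2 fixes the notation and recalls the permutation skew brace. Section 3 deals with permutation groups of square-free degree. In Section 4 we study groups generated by conjugacy classes of square-free size and obtain the set $\E$. The reduction theorem, Theorem~\ref{main} and Corollary~\ref{pq} are proved in Section 5. Section 6 contains the construction behind Theorem~\ref{thirty}.

\section{Preliminaries}

Let $X$ be a non-empty set and let $r(x,y)=(\sigma_x(y),\gamma_y(x))$ be a bijection of $X\times X$ such that
$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).$$
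The pair $(X,r)$ is non-degenerate if all $\sigma_x$ and $\gamma_y$ are bijective, and involutive if $r^2=\id$.

\bigskip
\noindent{\bf Convention.} From now on, a solution is a finite non-degenerate pair $(X,r)$ as above. It is not assumed to be involutive. Apart from algebraic groups, all groups are finite.
\bigskip

An epimorphism $f\colon (X,r)\to(Z,r')$ is a surjective map with $(f\times f)r=r'(f\times f)$. A solution with $|X|>1$ is simple if every epimorphism defined on it is injective or constant. An involutive solution has a retract, the epimorphic image obtained by identifying $x$ and $y$ when $\sigma_x=\sigma_y$. It is a multipermutation solution if iterated retracts lead to one point \cite{ESS}.

The formula $\delta_y^{-1}(x)=\sigma_y\gamma_{\sigma_x^{-1}(y)}(x)$ defines permutations $\delta_y$ of $X$, which form the derived rack of $(X,r)$. We have
\begin{equation}\label{r}
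r(x,y)=(u,\sigma_u^{-1}\delta_u^{-1}(x)),\qquad\text{where } u=\sigma_x(y).
\end{equation}
Put
$$\G=\G(X,r)=\langle\sigma_x,\delta_x\mid x\in X\rangle,\qquad \N=\N(X,r)=\langle\delta_x\mid x\in X\rangle .$$
By (\ref{r}), the solution is involutive if and only if $\N=\{1\}$. It is indecomposable if $\G$ is transitive on $X$. This is the usual notion, since $\G$ and $\langle\sigma_x,\gamma_x\mid x\in X\rangle$ have the same orbits. A decomposable solution maps onto a solution with two points, so simple solutions with $|X|>2$ are indecomposable.

\begin{lemma}\label{congruence}
Let $Z$ be a partition of $X$. Then $Z$ is the set of fibres of an epimorphism of solutions if and only if $Z$ is $\G$-invariant and the kernel $K$ of the action of $\G$ on $Z$ contains $\sigma_x^{-1}\sigma_{x'}$ and $\delta_x^{-1}\delta_{x'}$ whenever $x,x'$ lie in the same block.
\end{lemma}

\begin{proof}
An epimorphism $f$ satisfies $f\sigma_x=\sigma_{f(x)}f$ and $f\delta_x=\delta_{f(x)}f$, which gives the necessity. Conversely, under the stated conditions, (\ref{r}) shows that $r$ induces a map on $Z\times Z$. This map inherits the braid relation. It is bijective and non-degenerate because surjective self-maps of finite sets are bijective.
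\end{proof}

We call $K$ the kernel of the epimorphism. It is a normal subgroup of $\G$, and the epimorphism is constant on its orbits. If $(X,r)$ is indecomposable, then so is the image, and all fibres have the same size.

\begin{definition}\label{affine}
An epimorphism $(X,r)\to(Z,r')$ is an affine extension of prime degree $p$ if every fibre can be identified with $\F_p$ in such a way that the restriction of $r$ to the product of any two fibres is given by an affine map $\F_p^2\to\F_p^2$. A solution is poly-affine if it is joined to the one-point solution by a chain of such extensions.
\end{definition}

A skew left brace is a set $B$ with two group structures such that $a\circ(b+c)=a\circ b-a+a\circ c$. The formula $\lambda_a(b)=-a+a\circ b$ defines an action of $(B,\circ)$ on $(B,+)$ by automorphisms. A left ideal is a subgroup of $(B,+)$ invariant under all $\lambda_a$. It is also a subgroup of $(B,\circ)$. Characteristic subgroups of $(B,+)$ are left ideals.

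Every solution has a finite permutation skew brace $B$, with a map $\iota\colon X\to B$ satisfying the following conditions; see \cite{Sol}, \cite[Section 3]{Bachiller} or \cite[Section 2]{CJKV}.
\begin{itemize}
\item[(B1)] $\iota(X)$ generates both $(B,+)$ and $(B,\circ)$.
\item[(B2)] There are homomorphisms $\sigma\colon(B,\circ)\to\G$ and $\delta\colon(B,+)\to\N$ such that $\sigma_{\iota(x)}=\sigma_x$, $\delta_{\iota(x)}=\delta_x$ and $\Ker(\sigma)\cap\Ker(\delta)=\{0\}$.
\item[(B3)] $\G$ acts on $(B,+)$ by automorphisms, $\sigma_b$ acting as $\lambda_b$ and $\delta_b$ as $a\mapsto b+a-b$. For $g\in\G$ we have $\iota(g(x))=g(\iota(x))$ and $g\delta_bg^{-1}=\delta_{g(b)}$.
\end{itemize}
So $\N$ is normal in $\G=\N\sigma(B)$, and $\Ker(\delta)$ is central in $(B,+)$. Moreover,
\begin{equation}\label{difference}
\iota(x')=\iota(x)+a\quad\Longrightarrow\quad \delta_{x'}=\delta_x\delta_a\ \text{ and }\ \sigma_{x'}=\sigma_x\sigma_{w},\ \text{ where } w=\lambda_{\iota(x)}^{-1}(a).
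\end{equation}

Our examples come from the following standard construction \cite{GV}. Let $A$ be a group, written multiplicatively, and let $R$ be a regular subgroup of $\Hol(A)=A\rtimes\Aut(A)$. The element of $R$ that sends $1$ to $a$ has the form $b\mapsto a\lambda_a(b)$ with $\lambda_a\in\Aut(A)$, and $a\circ b=a\lambda_a(b)$ makes $A$ a skew left brace. Every non-empty subset $X\subseteq A$ that is invariant under conjugation and under all $\lambda_a$ is then a solution, with $\sigma_x(y)=\lambda_x(y)$ and $\delta_x(y)=xyx^{-1}$.

For a group $G$, we write $\pi_0(G)$ for the set of primes that divide the order of some non-abelian composition factor of $G$. We shall use without comment that groups of square-free order are solvable.

\section{Permutation groups of square-free degree}

\begin{remark}\label{coordinates}
Let $G$ be transitive of square-free degree and let $V\neq\{1\}$ be a normal $p$-subgroup. Its orbits are blocks of size $p$. Identify each of them with $\F_p$ so that $V$ acts by translations. Since $G$ normalizes $V$, its elements map blocks to blocks by affine maps. Let $K$ be the kernel of the action on the blocks, and let $E$ consist of the elements of $K$ that act as a translation on every block. Then $K$ is solvable, and $E$ is elementary abelian, is normal in $G$, and contains every $p$-element of $K$.
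\end{remark}

\begin{lemma}\label{aut}
If $T$ is a non-abelian simple group, then $|T|$ and $|\Aut(T)|$ have the same largest prime divisor.
\end{lemma}

\begin{proof}
Let $t$ be a prime dividing $|\Aut(T)|$ but not $|T|$. By the known outer automorphism groups \cite{Atlas,GLS}, $t$ is odd and $T$ is of Lie type over a field of order $p^f$, where $t$ divides $f$. By Zsigmondy's theorem there is a prime $s$ modulo which $p$ has order $t$. Then $s>t$, and $s$ divides $p^f-1$, hence $|T|$.
\end{proof}

\begin{lemma}\label{largeprime}
Let $G$ be a permutation group of square-free degree $k$ with a transitive normal subgroup $N$. If a prime $p$ exceeds all prime divisors of $k$ and all elements of $\pi_0(N)$, then $p$ does not divide $|G|$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $V\subseteq N$ be a minimal normal subgroup of $G$, and let $g\in G$ be a $p$-element. By induction, $g$ preserves every orbit $\Delta$ of $V$, and so it fixes a point of $\Delta$. It is enough to show that $p$ does not divide $|\Aut(V^\Delta)|$, where $V^\Delta$ is the group induced on $\Delta$. For then $g$ centralizes this transitive group, and is trivial on $\Delta$.

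If $V$ is abelian, then $V^\Delta$ has prime order less than $p$, and we are done. Otherwise $V^\Delta=T_1\times\dots\times T_i$, with isomorphic non-abelian simple factors. Let $k_j$ be the common size of the orbits of $T_1\cdots T_j$ on $\Delta$, with $k_0=1$. Then $k_j$ divides $k_{j+1}$. If $k_j=k_{j+1}$, then $T_{j+1}$ acts faithfully on some orbit of $T_1\cdots T_j$ and centralizes a transitive group there. So it is semiregular on this orbit and $|T_{j+1}|$ divides $k$, which is impossible. Hence $i$ is at most the number of prime divisors of $k$, and $i<p$. By Lemma~\ref{aut}, $|\Aut(V^\Delta)|=|\Aut(T_1)|^i\,i!$ is prime to $p$.
\end{proof}

The next notion isolates a property that the permutation group of an involutive solution has at every prime.

\begin{definition}\label{admissible}
An action of a group $G$ on a set $Y$ is $p$-admissible if there exist
\begin{itemize}
\item[(a)] an abelian $p$-group $M_p$ on which $G$ acts transitively by affine maps, with point stabilizers of order prime to $p$, and
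\item[(b)] a map $e_p\colon Y\to M_p$ whose image generates $M_p$, such that $e_p(g(y))=\bar g(e_p(y))$ for all $g,y$. Here $\bar g\in\Aut(M_p)$ is the linear part of $g$.
\end{itemize}
\end{definition}

In this situation the kernel $K$ of the action on $Y$ acts on $M_p$ by translations. They form a subgroup $L$ of $M_p$ invariant under all $\bar g$. Replacing $M_p$ by $M_p/L$, we see that the faithful action of $G/K$ on $Y$ is also $p$-admissible.

The following proof uses Guralnick's theorem on subgroups of prime power index. Byott \cite{Byott} applied that theorem to transitive affine groups with solvable stabilizers.

\begin{lemma}\label{nosimple}
Let $p$ be odd and let $G$ act on $M_p$ as in Definition~\ref{admissible}(a). Then every non-abelian minimal normal subgroup of $G$ has order prime to $p$.
\end{lemma}

\begin{proof}
Let $S$ be a simple factor of such a subgroup, and suppose that the $p$-part $p^a$ of $|S|$ exceeds $1$. As $S$ is subnormal in $G$, the sizes of its orbits on $M_p$ divide $|M_p|$. The stabilizers are $p'$-groups, so every orbit $\Omega$ has size $p^a$. The module $\F_p\Omega$ is projective of dimension $p^a$, hence it is the projective cover of the trivial module. Comparing Brauer characters, we see that a $p'$-element of $S$ has the same number of fixed points in all orbits. Other elements have no fixed points. The fixed points of an affine map of $M_p$, if there are any, form a coset of a subgroup. Therefore the number of fixed points in $\Omega$ of every element of $S$ is zero or a power of $p$.

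By \cite[Theorem 1]{Guralnick}, a non-abelian simple group that is transitive of degree $p^a>1$ is one of the following: $\Alt_{p^a}$ in its natural action; $\PSL_k(q)$ on points or hyperplanes; $\PSL_2(11)$, $M_{11}$ or $M_{23}$ of prime degree; $\PSU_4(2)$ of degree $27$. Since the stabilizers are $p'$-groups, either $|\Omega|=p$ or we are in the projective case. If $|\Omega|=p$, then no non-trivial element fixes two points, so $S$ is regular or a Frobenius group, which is absurd. In $\PSL_2(q)$ some element fixes exactly two points. In $\PSL_k(q)$ with $k\geq3$, a transvection has $(p^a-1)/q>1$ fixed points. Neither number is a power of $p$, a contradiction.
\end{proof}

The proof of the next theorem adapts two ideas of \cite{CO23}: induction along the orbits of a minimal normal subgroup, and the fact that an abelian normal Sylow subgroup of a brace meets its socle.

\begin{theorem}\label{top}
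Let $G\subseteq\Sym_Y$ be transitive, with $|Y|>1$ square-free. Assume that the action is $p$-admissible for every prime divisor $p$ of $|Y|$. Then
\begin{itemize}
\item[(i)] every prime divisor of $|G|$ divides $|Y|$;
\item[(ii)] $G$ has a non-trivial normal subgroup of prime power order on whose orbits all the maps $e_p$ are constant.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $|Y|$. Let $V$ be a minimal normal subgroup of $G$. If $V$ were non-abelian, the size of its orbits would be square-free and greater than $2$. An odd prime would then divide both $|V|$ and $|Y|$, against Lemma~\ref{nosimple}. So $V$ is a $p$-group. Let $Z$ be its set of orbits, and let $K,E$ be as in Remark~\ref{coordinates}.

Let $q$ be a prime divisor of $|Z|=|Y|/p$. The orbits of $V$ on $M_q$ have a common size, which is a power of $p$ dividing $|M_q|$. So $V$ acts trivially on $M_q$, and $e_q$ is constant on the blocks. Hence the action on $Z$ is $q$-admissible. By induction (or trivially, if $|Z|=1$), every prime divisor of $|G/K|$ divides $|Z|$. Thus $E$ is the Sylow $p$-subgroup of $G$, and it acts regularly on $M_p$.

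The linear parts of the elements of the $p$-group $E$ fix some non-zero $v\in M_p$. The translation by $v$ commutes with the regular abelian group $E$, so it is induced by an element of $E$. Hence $\{g\in E\mid\bar g=\id\text{ on }M_p\}$ is a non-trivial normal subgroup of $G$. Its orbits are the blocks, so $e_p$ is constant on them too. This proves (ii).

It follows that $K$ acts on $M_p$ by translations. The kernel of this action is a $p'$-group that is normal in $G$. Its orbits on $Y$ have a common size dividing $p$, so it is trivial. Therefore $K$ is a $p$-group, and (i) follows.
\end{proof}

\section{Conjugacy classes of square-free size}

\begin{lemma}\label{generated}
Let $m$ be square-free and let $A$ be a group generated by elements whose conjugacy classes have sizes dividing $m$.
\begin{itemize}
\item[(i)] Let $T$ be a simple factor of a non-abelian chief factor of $A$. Then $A$ normalizes $T$, and some generator induces an automorphism $\alpha\neq1$ of $T$ such that $|T:C_T(\alpha)|$ divides $m$.
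\item[(ii)] If a prime $p\notin\pi_0(A)$ does not divide $m$, then $A/O_{p'}(A)$ is an abelian $p$-group.
\item[(iii)] Let $m>1$ and let $p$ be the largest prime divisor of $m$. Assume that $p$ exceeds all elements of $\pi_0(A)$, and that $p\geq5$ or $m=p$. Then $A$ has a normal Sylow $p$-subgroup.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses pass to quotients of $A$.

(i) We may assume that the chief factor is a normal subgroup. Then $T$ is subnormal, so $|T:C_T(x)|$ divides $m$ for every generator $x$. If $x$ did not normalize $T$, then $C_T(x)=\{1\}$ and $|T|$ would be square-free. Since $T$ is not central, some generator acts non-trivially on it.

(ii) We may assume that $O_{p'}(A)=\{1\}$. As $A$ is $p$-solvable, $O_p(A)$ contains its centralizer, by the Hall--Higman lemma. Every generator centralizes a Sylow $p$-subgroup, and hence lies in the centre of $O_p(A)$.

(iii) We use induction on $|A|$. Let $P$ be a Sylow $p$-subgroup and $V$ a minimal normal subgroup. Then $PV$ is normal in $A$, and we are done if $V$ is a $p$-group or $P$ centralizes $V$. The latter holds when $V$ is non-abelian, by (i) and Lemma~\ref{aut}.

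So suppose that $V$ is a vector space over $\F_s$, for a prime $s\neq p$, and that the image $\bar P$ of $P$ in $\bar A=A/C_A(V)$ is non-trivial. Note that $\bar P$ is normal in $\bar A$. For every generator $x$, the index $|V:C_V(x)|$ divides $m$, so $C_V(x)$ has codimension at most $1$. Some generator acts non-trivially, so $s$ divides $m$. Thus $s<p$ and $p\geq5$.

The images of the generators in $\bar A$ have orders dividing $s(s-1)$. Hence $\bar A$ has no non-trivial $p$-quotient. A central Sylow subgroup is a direct factor, so $\bar P$ is not central. Choose a generator $x$ and $w\in\bar P$ with $g=[\bar x,w]\neq1$. This is a $p$-element. It is the product of $\bar x^{-1}$ and a conjugate of $\bar x$, so $V/C_V(g)$ has dimension at most $2$. By coprimeness $g$ acts non-trivially on this quotient. Hence $p$ divides $|\GL_2(s)|=s(s-1)^2(s+1)$. This is impossible for primes $s<p$ with $p\geq5$.
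\end{proof}

It remains to find the indices that occur in (i). The key case is that of unipotent elements.

\begin{lemma}\label{unipotent}
Let $\mathbf G$ be a simple algebraic group of adjoint type defined over $\F_q$, of characteristic $p$, and let $T=O^{p'}(\mathbf G(\F_q))$. If $\alpha\in T$ has order $p$, then $(q^2-1)/\gcd(2,q-1)$ divides $|T:C_T(\alpha)|$.
\end{lemma}

\begin{proof}
Let $s\neq p$ be a prime and let $S$ be a Sylow $s$-subgroup of $C_T(\alpha)$. By the Borel--Tits theorem \cite{BT}, $C_{\mathbf G}(\alpha)$ lies in a parabolic subgroup whose unipotent radical $\mathbf U$ contains $\alpha$. A semisimple element normalizing a connected unipotent group has a connected centralizer in it \cite[9.3]{Borel}. Applying this along a composition series of $S$, we see that $C_{\mathbf U}(S)$ is connected. Hence $\alpha\in\mathbf C=C_{\mathbf G}(S)^\circ$.

The group $\mathbf C$ is defined over $\F_q$, and it is reductive because $|S|$ is prime to $p$ \cite[Theorem 2.1]{PY}. It contains $\alpha$, so it is not a torus. Therefore $\mathbf C(\F_q)$ has a subgroup $H$ isomorphic to $\SL_2(q^j)$ or $\PSL_2(q^j)$, for some $j\geq1$. As $H$ is generated by $p$-elements, $H\subseteq T$. A Sylow $s$-subgroup $Q$ of $H$ commutes with $S$, and $Q\cap S\subseteq Z(H)$. Thus
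$$|T:C_T(\alpha)|_s\geq|QS:S|=|Q:Q\cap S|\geq|\PSL_2(q^j)|_s\geq|\PSL_2(q)|_s .$$
Since this holds for all $s\neq p$, the lemma follows.
\end{proof}

The maximal subgroups of square-free index in almost simple groups were found by Li and Seress \cite{LS}. We need centralizers instead, and we argue directly.

\begin{theorem}\label{classes}
Let $T$ be a non-abelian simple group and let $1\neq\alpha\in\Aut(T)$. If $d=|T:C_T(\alpha)|$ is square-free, then $d$ is divisible by an element of $\E$.
\end{theorem}

\begin{proof}
Passing to a power of $\alpha$ replaces $d$ by a divisor. So assume that $\alpha$ has prime order $t$.

{\it Case 1: $T=\Alt_k$, $k\geq7$.} Then $\alpha\in\Sym_k$ is a product of $j$ disjoint $t$-cycles. Its class in $\Sym_k$ has size $\binom{k}{tj}e$, where $e=(tj)!/(t^jj!)$ is a multiple of $((t-1)!)^j$. The index $d$ is this size or half of it. If $t\geq5$, then $4$ divides $d$. If $t\leq3$, then $\alpha$ commutes with an odd permutation and $d=\binom{k}{tj}e$. For $t=3$ we get $j=1$ and $d=2\binom k3$. For $t=2$ we get $d=\binom k2$ if $j=1$, and $d=3\binom k4=\binom c2$ with $c=\binom{k-1}2$ if $j=2$. If $j\geq3$, then $e=1\cdot3\cdots(2j-1)$ is a multiple of $15\in\E$.

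{\it Case 2: $T$ is sporadic or the Tits group.} By the centralizer orders in \cite{Atlas}, the square-free values of $d$ are $165$ for $M_{11}$, $330$ and $1155$ for $M_{22}$, $3795$ for $M_{23}$, and $1463$ for $J_1$. The first four are multiples of $15$.

{\it Case 3: $T=\PSL_2(q)$, $q=p^f\geq4$.} If $\alpha\in\PGL_2(q)$ is semisimple, then $d$ is $q(q\pm1)$ or $q(q\pm1)/2$, a multiple of $\binom q2$ or $\binom{q+1}2$. If $\alpha$ is unipotent, then $d=(q^2-1)/\gcd(2,q-1)$. This is a multiple of $4$ for odd $q$, so $d=4^f-1$. If $\alpha\notin\PGL_2(q)$, then $\alpha$ is conjugate to a field automorphism and the $p$-part of $d$ is $q^{1-1/t}$. This forces $f=t=2$ and $C_T(\alpha)\cong\PGL_2(p)$. So $d=p(p^2+1)/2$ for odd $p$, and $d=10$ for $p=2$.

{\it Case 4: the remaining groups.} The groups $\Alt_5$, $\Alt_6\cong\Symp_4(2)'$ and ${}^2G_2(3)'$ fall under Case 3, and $G_2(2)'\cong\PSU_3(3)$. So we may assume that $T=O^{p'}(\mathbf G^F)$, where $\mathbf G$ is simple and adjoint, of rank at least $2$ and characteristic $p$, and $F$ is a Steinberg endomorphism. Write $|T|_p=q^N$, where $N\geq3$ is the number of positive roots of $\mathbf G$. Then $q\geq p$.

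We claim that $\alpha$ is an element of $T$ of order $p$. There are three other possibilities, and in each of them $p^2$ divides $d$. We use the description of centralizers in \cite[Sections 4.2, 4.5, 4.7 and 4.9]{GLS} and, for graph involutions in characteristic $2$, in \cite{AS}.
\begin{itemize}
\item If $\alpha$ is a field or graph-field automorphism, then $|C_T(\alpha)|_p=q^{N/t}$. So $d_p\geq q^{3/2}>p$.
\item If $\alpha\in\mathbf G^F$ is semisimple, then $d_p=q^c$, where $c$ is the number of positive roots that are non-trivial at $\alpha$, for a maximal torus containing $\alpha$. There is such a root $\beta$. As the rank is at least $2$, $\beta$ is a sum of two roots different from $\pm\beta$, and one of them is non-trivial at $\alpha$. So $c\geq2$.
\item If $\alpha$ is a graph automorphism, then $|C_T(\alpha)|_p\leq q^{N'}$, where $N'$ is the number of positive roots of $B_j$, $C_j$, $B_{j-1}$, $F_4$ for $t=2$ and $\mathbf G$ of type $A_{2j}$, $A_{2j-1}$, $D_j$, $E_6$ respectively, and of $G_2$ for $t=3$ and type $D_4$. In every case $N-N'\geq2$.
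\end{itemize}
This proves the claim.

If $T=\Sz(2^k)$, then $d=(4^k+1)(2^k-1)$. If $T$ is a Ree group over the field of order $u$, then $C_T(\alpha)$ lies in a maximal parabolic subgroup. For ${}^2G_2(u)$ its index is $u^3+1$, a multiple of $4$. For ${}^2F_4(u)$ its index is $(u+1)(u^3+1)(u^6+1)$ or $(u^2+1)(u^3+1)(u^6+1)$, a multiple of $(u+1)^2$ or $(u^2+1)^2$. So the Ree groups do not occur.

Lemma~\ref{unipotent} applies to all other $T$. If $q$ is odd, it shows that $4$ divides $d$. If $q=2^f\geq4$, then $4^f-1$ divides $d$. If $q=2$, then $3$ divides $d$, and since $6\in\E$ we may assume that $d$ is odd. Then $\alpha$ is central in a Sylow $2$-subgroup. By \cite[Theorem 3.3.1]{GLS}, $\alpha$ is a long root element, except that in $\Symp_{2k}(2)$ and $F_4(2)$ it may also be a short root element or a product of one of each. Its centralizer is a parabolic subgroup, whose index is as follows.
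$$
\begin{array}{ll}
T & d\\ \hline
\PSL_k(2),\ k\geq3 & (2^k-1)(2^{k-1}-1)=\binom{2^k-1}{2}\\
\PSU_k(2),\ k\geq4 & 3\cdot j(j+\eta)/2,\ \text{ with }\eta=(-1)^k,\ j=(2^k-\eta)/3\geq5\\
\Symp_{2k}(2),\ k\geq3 & (4^k-1)c,\ \text{ with }c\in\{1,\ (4^{k-1}-1)/3,\ 4^{k-1}-1\}\\
\Omega^{\eta}_{2k}(2),\ k\geq4 & (4^{k-1}-1)c,\ \text{ with }c=(2^k-\eta)(2^{k-2}+\eta)/3\\
{}^3D_4(2) & 819\\
F_4(2) & 17\cdot4095\ \text{ or }\ 63\cdot17\cdot4095\\
E_6(2) & 73\cdot17\cdot4095\\
{}^2E_6(2) & 57\cdot17\cdot4095\\
E_7(2) & 13(2^{14}-1)(2^{18}-1)/3\\
E_8(2) & (2^{10}+1)(2^{24}-1)(2^{30}-1)/63
\end{array}
$$
In the first four rows $d$ is a multiple of an element of $\E$. In the other rows it is a multiple of $9$.
\end{proof}

\section{Solutions of square-free cardinality}

In this section, for an indecomposable solution $(X,r)$ of square-free cardinality, $A$ denotes the additive group of its permutation skew brace $B$, and $A'$ is the commutator subgroup of $A$. We write $Y$ for the set of orbits of $\N$, and $m$ for their common size. So $|X|=m|Y|$, and $m$ and $|Y|$ are coprime. Put $\pi_0=\pi_0(\N)=\pi_0(A)$. By (B3), the size of the conjugacy class of $\iota(x)$ in $A$ divides $m$. Hence Lemma~\ref{generated} applies to $A$ and to $\N$.

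\begin{lemma}\label{step}
Assume that $\sigma(A')$ acts trivially on $Y$ and that $m>1$. Let $p$ be the largest prime divisor of $m$. Suppose that $p$ exceeds all elements of $\pi_0$, and that $p\geq5$ or $m=p$. Then there is an affine extension $(X,r)\to(Z,r')$ of degree $p$ with solvable kernel, each of whose fibres lies in an orbit of $\N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{generated}(iii), $A$ has a normal Sylow $p$-subgroup $P$. Then $\delta(P)$ is a non-trivial normal $p$-subgroup of $\G$. Let $Z$ be its set of orbits, and take coordinates and subgroups $K,E$ as in Remark~\ref{coordinates}. For $x\in X$ and $a\in\F_p$, let $x+a$ denote the translate of $x$ inside its block.

The subgroup $L=P\cap A'$ is a left ideal. The $p$-group $\sigma(L)$ preserves every orbit of $\N$. It acts on the $m/p$ blocks in such an orbit, and normalizes the transitive group induced there by $\N$. By Lemma~\ref{largeprime} it fixes these blocks. Hence $\sigma(L)\subseteq E$, and clearly $\delta(L)\subseteq E$. If $x'=\delta_b(x)$ with $b\in P$, then $-\iota(x)+\iota(x')=-\iota(x)+b+\iota(x)-b\in L$. By (\ref{difference}) and Lemma~\ref{congruence}, $X\to Z$ is an epimorphism of solutions. Its kernel $K$ is solvable.

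To prove that the extension is affine, put
$$u_x=-\iota(x)+\iota(x+1)\in L,\qquad v_x=\delta_{u_x}\in E.$$
For $e\in E$ we have $e(u_x)=u_{e(x)}$, and so $v_{e(x)}=ev_xe^{-1}=v_x$. Therefore
\begin{equation}\label{deltaaffine}
\delta_{x+a}=\delta_xv_x^a.
\end{equation}

We claim that $x\mapsto u_x$ is constant on every block. For a given block this says that $E$ fixes all elements $-\iota(x)+\iota(x')$ with $x,x'$ in the block. Since $E$ is normal in the transitive group $\G$, it holds for all blocks or for none. Suppose that it holds for none. As the blocks have prime size, an element $e\in E$ then fixes $u_x$ if and only if it fixes $x$. Now $v_y$ acts on $A$ as conjugation by $u_y$. Hence $v_y$ fixes $x$ if and only if $u_x$ and $u_y$ commute. In particular, $v_x$ fixes $x$, and $v_y$ fixes $x$ if and only if $v_x$ fixes $y$.

Some element of $\delta(P)$ moves $x$, so $u_x$ is not central in $A$, and $v_x\neq1$. Choose $y$ moved by $v_x$. Then $v_y$ moves $x$, and $U=\langle v_x,v_y\rangle$ has order $p^2$. If $e\in E$ and $e(x)=x+a$, then $e\delta_xe^{-1}=\delta_xv_x^a$ by (\ref{deltaaffine}), that is,
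$$\delta_x^{-1}e\delta_x=v_x^ae.$$
Thus $\delta_x$ induces on $U$ a non-trivial transvection fixing $v_x$. Likewise $\delta_y$ induces one fixing $v_y$. These generate $\SL_2(p)$, which is therefore a section of $A$. But $\SL_2(p)$ has no normal Sylow $p$-subgroup. This contradiction proves the claim.

The differences $-\iota(x)+\iota(x')$, with $x,x'$ in the same block, generate a left ideal $L_0\subseteq L$. By the claim $E$ acts trivially on $L_0$. Since $\sigma(L_0)\subseteq E$, the two operations agree on $L_0$. Moreover $\iota(x+a)=\iota(x)+au_x$. So (\ref{difference}) gives
$$\sigma_{x+a}=\sigma_x\sigma_w^a,\qquad\text{where } w=\lambda_{\iota(x)}^{-1}(u_x)\in L_0\text{ and }\sigma_w\in E.$$
With (\ref{deltaaffine}), this shows that the maps $(x,y)\mapsto\sigma_x^{\pm1}(y)$ and $(x,y)\mapsto\delta_x^{\pm1}(y)$ are affine on every product of two blocks. By (\ref{r}), so is $r$.
\end{proof}

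We can now prove the reduction theorem. The case $\N=\{1\}$ of part (i) is the main theorem of \cite{CO23}.

\begin{theorem}\label{reduction}
Let $(X,r)$ be an indecomposable solution of square-free cardinality such that no element of $\pi_0$ divides $|Y|$. Let $\ell=\max(\pi_0\cup\{3\})$, and let $m_0$ be the product of the prime divisors of $m$ that do not exceed $\ell$.
\begin{itemize}
\item[(i)] The map $X\to Y$ is an epimorphism onto a poly-affine involutive multipermutation solution.
\item[(ii)] $(X,r)$ is obtained by successive affine extensions from an indecomposable solution of cardinality $m_0|Y|$.
\item[(iii)] If $\pi_0=\emptyset$ and $6$ does not divide $m$, then $(X,r)$ is poly-affine.
\end{itemize}
\end{theorem}

\begin{proof}
The group $(B,\circ)$ acts transitively on $Y$ through $\sigma$. Let $p$ be a prime divisor of $|Y|$. By Lemma~\ref{generated}(ii), $M_p=A/O_{p'}(A)$ is an abelian $p$-group. In particular, $p$ does not divide $|A'|$. Left multiplication $a\mapsto b\circ a=b+\lambda_b(a)$ induces a transitive affine action of $(B,\circ)$ on $M_p$. The stabilizer of zero is the left ideal $O_{p'}(A)$. The map $\iota$ induces $e_p\colon Y\to M_p$, and by (B1) and (B3) the action on $Y$ is $p$-admissible.

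By Theorem~\ref{top}(i), the order of the image of $(B,\circ)$ in $\Sym_Y$ involves only primes dividing $|Y|$. The left ideal $A'$ is a subgroup of $(B,\circ)$ of order prime to $|Y|$. Hence
\begin{equation}\label{trivial}
\sigma(A')\text{ acts trivially on }Y.
\end{equation}
If $x,x'$ lie in one orbit of $\N$, then $-\iota(x)+\iota(x')\in A'$. By (\ref{difference}) and Lemma~\ref{congruence}, $X\to Y$ is an epimorphism. Its image is involutive, since $\N$ acts trivially on $Y$.

To finish the proof of (i), we may assume that $X=Y$ and $|X|>1$. Then $A$ is abelian, and $(B,\circ)\cong\G$ by (B2). Thus $A$ is the direct product of the groups $M_p$. By Theorem~\ref{top}(ii), $\iota$ is constant on the orbits of a non-trivial normal subgroup of $\G$ of prime power order, and hence so is $x\mapsto\sigma_x$. By Remark~\ref{coordinates}, Lemma~\ref{congruence} and (\ref{r}), these orbits are the fibres of an affine extension. Also, the retract of $(X,r)$ is smaller than $X$. Now (i) follows by induction on $|X|$.

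If $m\neq m_0$, then by (\ref{trivial}) Lemma~\ref{step} applies. The resulting quotient has the same $Y$ and the same $\pi_0$, and $m$ is replaced by $m/p$. Repeating this proves (ii). In the situation of (iii) we have $m_0\in\{1,2,3\}$. So at most one more application of Lemma~\ref{step} leads to $Y$, which is poly-affine by (i).
\end{proof}

\begin{corollary}\label{twokinds}
Let $(X,r)$ be a simple solution of composite square-free cardinality $n\neq6$. Then $\N$ is not solvable, and one of the following holds:
\begin{itemize}
\item[(a)] $\N$ is transitive, and no prime divisor of $n$ exceeds $\max\pi_0$;
\item[(b)] the number of orbits of $\N$ is divisible by an element of $\pi_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that (b) fails. A simple solution of composite cardinality is not an affine extension of prime degree of another solution. So Theorem~\ref{reduction}(i) gives $|Y|=1$, and then (ii) gives $n=m_0$. If $\pi_0$ were empty, this would force $n=6$. Hence $\pi_0\neq\emptyset$, and $\ell=\max\pi_0$ by Burnside's $p^aq^b$-theorem.
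\end{proof}

For the converse part of Theorem~\ref{main} we need three examples. In each of them the map $x\mapsto\delta_x$ is injective. By Lemma~\ref{congruence}, every non-injective epimorphism therefore has a non-trivial kernel. The first two examples are simple quandles \cite{Joyce}.

\begin{example}\label{exfield}
Let $X=\F_{p^a}$ with $a\geq2$, let $\omega$ generate its multiplicative group, and put $r(x,y)=(y,y+\omega(x-y))$. Then $\G$ is the full affine group of the field. It is primitive, so $(X,r)$ is simple.
\end{example}

\begin{example}\label{exclass}
Let $T$ be a non-abelian simple group, let $1\neq\alpha\in\Aut(T)$, and let $X$ be the set of $T$-conjugates of $\alpha$. Put $r(x,y)=(y,y^{-1}xy)$. Then $\G\cong\langle T,\alpha\rangle$. Every non-trivial normal subgroup contains the transitive subgroup $T$, so $(X,r)$ is simple.

Take a transposition or a $3$-cycle for $\Alt_k$ with $k\geq5$, the field automorphism of order $2$ of $\PSL_2(p^2)$, or an involution in $\PSL_2(2^k)$, $\Sz(2^k)$ or $J_1$. In this way every element of $\E$ other than $6$ occurs as $|X|$.
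\end{example}

The third example uses the solutions attached to exact factorizations of groups \cite{LYZ,WX}. It supplies the cardinality $6$. It also shows that the primes up to $\ell$ cannot in general be removed in Theorem~\ref{reduction}(ii).

\begin{example}\label{exreflection}
Let $k=3$ or $k\geq5$, and let $p\leq k$ be a prime not dividing $k$. Let $V\subseteq\F_p^k$ be the space of vectors with coordinate sum zero. It is a faithful irreducible module for $\Sym_k$, and so it is the only minimal normal subgroup of $D=V\rtimes\Sym_k$. The involutions $(a(e_i-e_j))\cdot(i\,j)$, with $a\in\F_p$, form a conjugacy class $X$ of size $p\binom k2$ that generates $D$.

Choose a $p$-cycle $c\in\Sym_k$ and a non-zero $c$-invariant linear form $\varphi$ on $V$. Then $H=\{vc^{\varphi(v)}\mid v\in V\}$ is a subgroup, $D=H\Sym_k$ and $H\cap\Sym_k=\{1\}$. So the maps $b\mapsto gbh^{-1}$, with $g\in\Sym_k$ and $h\in H$, form a regular subgroup of $\Hol(D)$. We obtain a solution on $X$ in which $\sigma_{gh^{-1}}$ is conjugation by $h$, and $\G=\N\cong D$.

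This solution is simple. Indeed, the kernel $K$ of a non-injective epimorphism contains $V$. Choose $v=e_i-e_j$ with $\varphi(v)\neq0$. The points $x=(i\,j)$ and $x'=v\cdot(i\,j)$ lie in one orbit of $V$, and hence in one fibre. Here $\sigma_x=\id$. Writing $x'=gh^{-1}$, we get $x'=x'^{-1}=hg^{-1}$, so $h=vc^{\varphi(v)}\notin V$. Thus $K$ properly contains $V$. It therefore contains $V\rtimes\Alt_k$, which is transitive on $X$.

For $k=3$ and $p=2$ we get $|X|=6$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (iii), and let $(X,r)$ be indecomposable of cardinality $n$. By Lemma~\ref{generated}(i) and Theorem~\ref{classes}, $\pi_0$ is empty. As $6\in\E$, Theorem~\ref{reduction}(iii) shows that $(X,r)$ is poly-affine. So (ii) holds. Condition (iii) passes to divisors of $n$, and a poly-affine solution of composite cardinality is not simple. So (i) holds too.

Now assume that (iii) fails. If $n$ is not square-free, let $e$ be the $p$-part of $n$ for a prime $p$ whose square divides $n$. Otherwise let $e\in\E$ be a divisor of $n$. Then $e$ is composite and prime to $k=n/e$. Examples~\ref{exfield}--\ref{exreflection} give a simple solution $S$ of cardinality $e$ on which $x\mapsto\delta_x$ is injective. Thus (i) fails.

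Let $X$ be the direct product of $S$ and the solution $(a,b)\mapsto(b+1,a-1)$ on $\Z/(k)$. Its group $\G$ is transitive on both factors, which have coprime sizes, so $X$ is indecomposable. Suppose that $X=X_0\to X_1\to\cdots$ is a chain of epimorphisms with fibres of prime size that ends in one point. Let $i$ be maximal such that the projection $X\to S$ factors through $X_i$. Let $K$ be the kernel of $X_i\to X_{i+1}$, and let $p$ be the size of its fibres.

Some fibre contains points $x,x'$ with different images in $S$. Then $\delta_x^{-1}\delta_{x'}\in K$ acts non-trivially on $S$. Hence the orbits of $K$ on $X_i$ are the fibres, and its orbits on $S$ are their images and have size $p$. By Lemma~\ref{congruence}, applied first to $X_i$ and then to $S$, these orbits are the fibres of an epimorphism defined on $S$. This contradicts the simplicity of $S$. Therefore (ii) fails.
\end{proof}

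\begin{proof}[Proof of Corollary~\ref{pq}]
All elements of $\E$ are composite. So, by Theorem~\ref{main}, a simple solution of cardinality $pq$ exists if and only if $pq\in\E$. The numbers $\binom k2$ with $k\geq4$ are the numbers $j(2j\pm1)$ with $j\geq2$, and they give $q=2p\pm1$. The third family gives $q=(p^2+1)/2$. One of $2^k\pm1$ is a multiple of $3$, so $4^k-1$ gives only $15=3\cdot5$. The other elements of $\E$ have at least three prime factors, counted with multiplicity; note that $4^k+1$ is a proper multiple of $5$ for odd $k\geq3$.
\end{proof}

\section{A construction}

We now construct simple solutions of the kind (b) in Corollary~\ref{twokinds}. They show that the hypothesis on $|Y|$ in Theorem~\ref{reduction} cannot be dropped. We use a regular subgroup of $\Hol(T)$ that comes from a factorization of an almost simple group, as in \cite{LPS,Tsang}, and then pass to a subgroup of a wreath product. For constructions of simple skew braces from wreath products, see also \cite{Damele}.

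\begin{theorem}\label{construction}
Let $q\geq5$ be an odd prime power, let $\eta=\pm1$ be congruent to $q$ modulo $4$, and let $t$ be a prime divisor of $q^2-1$. Every indecomposable involutive solution $(Z,r')$ is a subsolution of a simple solution of cardinality
$$\frac{q(q+\eta)}{2}\,t\,|Z|.$$
\end{theorem}

\begin{proof}
Let $T=\PSL_2(q)$. Its involutions form one conjugacy class $C$, of size $q(q+\eta)/2$. In $\PGL_2(q)$, let $H_1$ be the stabilizer of a point of the projective line, and let $H_2$ be a cyclic subgroup of order $q+1$ acting regularly on the line. Then $H_1\cap H_2=\{1\}$, and neither subgroup lies in $T$. So
$$R=\{(h_1,h_2)\in H_1\times H_2\mid h_1T=h_2T\}$$
has order $|T|$, and it acts on $T$ by $a\mapsto h_1ah_2^{-1}$ as a regular subgroup of $\Hol(T)$. Let $\rho_a\in R$ be the element that sends $1$ to $a$, so that $\rho_a(b)=a\lambda_a(b)$.

The group $R$ maps onto $H_1$ and onto $H_2$, hence onto cyclic groups of orders $q-1$ and $q+1$. Choose an epimorphism $\varepsilon\colon R\to\Z/(t)$. If $t=2$, take the one with kernel $R\cap(T\times T)$. We need two facts.

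First, $c\mapsto\varepsilon(\rho_c)$ is not constant on $C$. Indeed, for $a\in T$ and $c\in C$ we have $\rho_{ac}=\rho_a\rho_{c'}$, with $c'=\lambda_a^{-1}(c)\in C$. Since $C$ generates $T$, constancy would make $a\mapsto\varepsilon(\rho_a)$ a homomorphism of $T$ onto $\Z/(t)$.

Second, some $c_0\in C$ satisfies $\lambda_{c_0}(c_0)=c_0$ and $\varepsilon(\rho_{c_0})=0$. Indeed, one of $H_1\cap T$ and $H_2\cap T$ has even order. If $c_0$ is an involution in it, then $\rho_{c_0}$ is $(c_0,1)$ or $(1,c_0)$.

Let $W$ be the permutation skew brace of $(Z,r')$. Its additive group is abelian. Put $Y=Z\times\Z/(t)$. The wreath product $D=(W,\circ)^t\rtimes\Z/(t)$ acts on $Y$, and it acts on $(W,+)^t$ by affine maps:
$$(w,j)(z,i)=(\sigma_{w_{i+j}}(z),\,i+j),\qquad (w,j)(v)=(w_i\circ v_{i-j})_i .$$
Consider the subgroup
$$G=\Big\{(g,(w,j))\in R^Y\rtimes D\ \Big|\ \sum_{y\in Y}\varepsilon(g_y)=j\Big\}.$$
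It acts on the group $A=T^Y\times(W,+)^t$, by elements of $\Hol(A)$, through
$$(g,\tau)(a,v)=\big((g_y(a_{\tau^{-1}(y)}))_y,\ \tau(v)\big).$$
The element $(g,(w,j))$ sends the identity of $A$ to $((g_y(1))_y,w)$. Since $j$ is determined by $g$, this action is regular.

For $c\in C$ and $y=(z,i)\in Y$, let $x(c,y)\in A$ have the entry $c$ at position $y$ of $T^Y$, the entry $\iota(z)$ at position $i$ of $W^t$, and neutral entries elsewhere. Let $X$ be the set of these $|C|\,t\,|Z|$ elements. It is invariant under conjugation. By (B3), the automorphism part of $(g,\tau)\in G$ sends $x(c,y)$ to $x(c',\tau(y))$, where $c'\in C$ is the image of $c$ under the automorphism part of $g_{\tau(y)}$. Hence $X$ carries a solution $(X,r)$.

The permutation $\delta_{x(c,y)}$ acts as conjugation by $c$ on the copy of $C$ over $y$, and trivially on the other copies. So $x\mapsto\delta_x$ is injective, $\N\cong T^Y$, and $Y$ is the set of orbits of $\N$. For $y=(z,i)$, the permutation $\sigma_{x(c,y)}$ acts on $Y$ as $(w,\varepsilon(\rho_c))\in D$, where $w$ has the single entry $\iota(z)$ at position $i$. By the first fact, there are $c,c'\in C$ such that
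\begin{equation}\label{shift}
\sigma_{x(c,y)}^{-1}\sigma_{x(c',y)}\ \text{ acts on $Y$ as a generator of }\Z/(t)\subseteq D.
\end{equation}
By (B1), $\G$ therefore induces the whole transitive group $D$ on $Y$. Consequently $\N$ is a minimal normal subgroup of $\G$.

Let $K$ be the kernel of a non-injective epimorphism defined on $(X,r)$. By Lemma~\ref{congruence}, $K\cap\N\neq\{1\}$, so $\N\subseteq K$. Thus $x(c,y)$ and $x(c',y)$ lie in one fibre, and $K$ contains the element (\ref{shift}). The image of $K$ in $D$ is a normal subgroup containing $\Z/(t)$. It contains the commutators of $\Z/(t)$ with $W^t$, and these act transitively on $Z\times\{0\}$. So $K$ is transitive on $Y$, and hence on $X$. The epimorphism is constant, and $(X,r)$ is simple.

Finally, put $x_z=x(c_0,(z,0))$ for $z\in Z$. These elements commute in $A$, and the second fact gives $\sigma_{x_z}(x_{z'})=x_{\sigma_z(z')}$. By (\ref{r}), they form a subsolution isomorphic to $(Z,r')$.
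\end{proof}

Theorem~\ref{thirty} follows by taking $(q,t)=(5,2),(7,2),(11,2),(11,3)$. For its last assertion, let $Z$ be the solution $(a,b)\mapsto(b+1,a-1)$ on $\Z/(k)$.

We end with some comments on the set $\mathcal S$ of composite square-free cardinalities of simple solutions. By Theorem~\ref{thirty} it has positive lower density. On the other hand, the reciprocals of the elements of $\E$ and of the squares of primes have a finite sum. By the Heilbronn--Rohrbach inequality \cite[Chapter V]{HR}, the integers satisfying condition (iii) of Theorem~\ref{main} therefore have positive density too. So each of the two behaviours occurs for a positive proportion of the square-free integers.

Theorems~\ref{main} and~\ref{thirty} and Examples~\ref{exclass} and~\ref{exreflection} show that the elements of $\mathcal S$ up to $100$ are exactly
$$6,\ 10,\ 15,\ 21,\ 30,\ 42,\ 55,\ 65,\ 66,\ 70,\ 78,\ 91.$$
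A description of all the non-minimal elements of $\mathcal S$ remains open.

\begin{thebibliography}{99}
\itemsep=-2pt
\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, Nagoya Math. J. 63 (1976), 1--91.
\bibitem{Bachiller} D. Bachiller, Solutions of the Yang--Baxter equation associated to skew left braces, with applications to racks, J. Knot Theory Ramifications 27 (2018), 1850055.
\bibitem{Baxter} R. J. Baxter, Partition function of the eight-vertex lattice model, Ann. Physics 70 (1972), 193--228.
\bibitem{Bonatto} M. Bonatto, Connected quandles of size $pq$ and $4p$, arXiv:1907.07716.
\bibitem{Borel} A. Borel, Linear Algebraic Groups, 2nd ed., Springer-Verlag, New York, 1991.
\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, Invent. Math. 12 (1971), 95--104.
\bibitem{Byott} N. P. Byott, On insoluble transitive subgroups in the holomorph of a finite soluble group, J. Algebra 638 (2024), 1--31.
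\bibitem{CO21} F. Ced\'o and J. Okni\'nski, Constructing finite simple solutions of the Yang--Baxter equation, Adv. Math. 391 (2021), 107968.
\bibitem{CO23} F. Ced\'o and J. Okni\'nski, Indecomposable solutions of the Yang--Baxter equation of square-free cardinality, Adv. Math. 430 (2023), 109221.
\bibitem{CJKV} I. Colazzo, E. Jespers, {\L}. Kubat and A. Van Antwerpen, Simple solutions of the Yang--Baxter equation, arXiv:2312.09687.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.
\bibitem{Damele} M. Damele, Kernel--wreath constructions and infinite families of finite simple skew braces, arXiv:2609.20401.
\bibitem{Dietzel} C. Dietzel, Coprime extensions of indecomposable solutions to the Yang--Baxter equation, arXiv:2411.11670.
\bibitem{Drinfeld} V. G. Drinfeld, On some unsolved problems in quantum group theory, in: Quantum Groups, Lecture Notes in Math. 1510, Springer-Verlag, Berlin, 1992, 1--8.
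\bibitem{EGS} P. Etingof, R. Guralnick and A. Soloviev, Indecomposable set-theoretical solutions to the quantum Yang--Baxter equation on a set with a prime number of elements, J. Algebra 242 (2001), 709--719.
\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, Duke Math. J. 100 (1999), 169--209.
\bibitem{GIVdB} T. Gateva-Ivanova and M. Van den Bergh, Semigroups of $I$-type, J. Algebra 206 (1998), 97--112.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., Providence, 1998.
\bibitem{GV} L. Guarnieri and L. Vendramin, Skew braces and the Yang--Baxter equation, Math. Comp. 86 (2017), 2519--2534.
\bibitem{Guralnick} R. M. Guralnick, Subgroups of prime power index in a simple group, J. Algebra 81 (1983), 304--311.
\bibitem{HR} H. Halberstam and K. F. Roth, Sequences, 2nd ed., Springer-Verlag, New York, 1983.
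\bibitem{HSV} A. Hulpke, D. Stanovsk\'y and P. Vojt\v{e}chovsk\'y, Connected quandles and transitive groups, J. Pure Appl. Algebra 220 (2016), 735--758.
\bibitem{Joyce} D. Joyce, Simple quandles, J. Algebra 79 (1982), 307--318.
\bibitem{LS} C. H. Li and \'A. Seress, The primitive permutation groups of squarefree degree, Bull. London Math. Soc. 35 (2003), 635--644.
\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, J. Algebra 234 (2000), 291--361.
\bibitem{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On the set-theoretical Yang--Baxter equation, Duke Math. J. 104 (2000), 1--18.
\bibitem{McCarron} J. McCarron, Connected quandles with order equal to twice an odd prime, arXiv:1210.2150.
\bibitem{PY} G. Prasad and J.-K. Yu, On finite group actions on reductive groups and buildings, Invent. Math. 147 (2002), 545--560.
\bibitem{Sol} A. Soloviev, Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation, Math. Res. Lett. 7 (2000), 577--596.
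\bibitem{Tsang} C. Tsang, Non-abelian simple groups which occur as the type of a Hopf--Galois structure on a solvable extension, Bull. London Math. Soc. 55 (2023), 2324--2340.
\bibitem{WX} A. Weinstein and P. Xu, Classical solutions of the quantum Yang--Baxter equation, Comm. Math. Phys. 148 (1992), 309--343.
\bibitem{Yang} C. N. Yang, Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, Phys. Rev. Lett. 19 (1967), 1312--1315.
\end{thebibliography}
\end{document}
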